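\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\question}[2]{\begin{quote}\textsc{Question #1:} \textit{#2}\end{quote}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theora}{Theorem A}
\numberwithin{equation}{section}

\title{The width of the Poisson-Voronoi cell in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the typical cell of a Poisson-Voronoi tessellation of $\R^d$, scaled so that a ball of radius one contains one nucleus on average. Irlbeck, Kabluchko and M\"uller found the limits of its inradius, outradius, diameter and mean width as $d\to\infty$, and located its width between $1.055\ldots$ and $3/2$. We prove that the width converges to $3/2$. With probability tending to one, the thinnest slab containing the cell is unique and rests on the bisector between the nucleus and its nearest neighbour. The width equals $3/2+(\log d-1+\frac12\log\cE+o(1))/d$, where $\cE$ is a standard exponential variable. The main step is a sharp inequality for the Voronoi cell of a finite set of vectors whose Gram determinants are all at least one. The other tools are the inversion of the Voronoi flower and the exact distribution of the support function.
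\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main problem and related questions}

The width of a convex body is the smallest distance between two parallel hyperplanes enclosing it. Our starting point is the following problem.

\question{1}{Does the width of the typical Poisson-Voronoi cell have a limit as the dimension goes to infinity, and if so, what is it?}

Place the nucleus at the origin $o$, and choose the intensity so that the unit ball $B$ contains one point on average. In high dimension the cell is then nearly contained in $B$, and the nearest neighbour of $o$ is at distance close to $1$. Its bisector gives a slab of width close to $1+\frac12$. The difficulty is to exclude thinner slabs. Exponentially many bisectors meet $B$, and several of them may cut it at both ends of the same diameter.

We reduce Question 1 to a problem with no randomness. The only property of the Poisson point process that we keep is that a bounded number of its points cannot span a parallelotope of volume much smaller than $1$.

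\question{2}{Let $S$ be a finite set of vectors, every subset of which spans a parallelotope of volume at least $1$. How thin can $B$ become when it is cut by the bisectors between $o$ and the points of $S$?}

Our answer also describes the cases of near equality. This gives access to a finer question.

\question{3}{In which direction is the typical cell thinnest, and how does its width fluctuate?}

These questions belong to the study of random tessellations in high dimension. Alishahi and Sharifitabar \cite{AS} proved that the volume of the typical cell concentrates around its mean. H\"ormann, Hug, Reitzner and Th\"ale \cite{HHRT} studied face numbers and sections for a family of Poisson polyhedra which includes this cell. The closest work is that of Irlbeck, Kabluchko and M\"uller \cite{IKM}, recalled in Theorem A below. Among the five size functionals in that theorem, the width is the one whose limit was left undetermined. We know of no later improvement of their bounds.

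Our approach is related to the work of Calka, Demichel and Enriquez \cite{CDE} on a planar cell whose nucleus is isolated by an empty domain $\cD$. They study the cell through its Voronoi flower. As the intensity outside $\cD$ grows, the cell converges to the convex body whose doubled flower is the largest flower in $\cD$, and an inversion describes that body by a convex hull \cite[Section 6]{CDE}. The inversion appears earlier in \cite{CS}. They also obtain the law of a support point from a Blaschke-Petkantschin change of variables \cite[Proposition 3.2]{CDE}. We use the inversion and the support point computation with the dimension, instead of the intensity, as the large parameter. In any two opposite directions, we compare the typical cell with the body attached to the punctured ball $\cD=2B\setminus S$, where $S$ is a set of boundedly many nuclei. This is the body in Question 2.

\subsection{Answers to the three questions: statement of key results}

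Throughout, $d\ge2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $\R^d$, $\kappa_d$ for the volume of $B$, and $\Sp$ for the unit sphere. The support function and the width of a compact convex set $K$ are
\[
p(K,u)=\max_{x\in K}\langle x,u\rangle
\qquad\text{and}\qquad
w(K)=\min_{u\in\Sp}\big(p(K,u)+p(K,-u)\big).
\]
A unit vector attaining this minimum is called a \emph{thinnest direction} of $K$.

For a set $T$ of $j\ge1$ vectors, let $\Delta(T)$ be the $j$-dimensional volume of the parallelotope that they span, that is, the square root of their Gram determinant. A finite set $S\subset\R^d$ is \emph{admissible} if $\Delta(T)\ge1$ for every non-empty $T\subset S$. This is analogous to the condition on sublattices in the reverse Minkowski theorem \cite{RS}, although we use no result on lattices. Put
\[
K_S=\{x\in B:\ \|x\|\le\|x-y\|\ \text{ for all } y\in S\}.
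\]

\begin{theo}[Deterministic inequality]\label{theo:det}
For every admissible set $S\subset\R^d$ and every $u\in\Sp$,
\begin{enumerate}
\item[$(i)$] $p(K_S,u)+p(K_S,-u)\ge\frac32$,
\item[$(ii)$] $p(K_S,u)^2+p(K_S,-u)^2\ge\frac54$.
\end{enumerate}
Both are equalities when $S=\{u\}$.
\end{theo}

Now let $\cP$ be a homogeneous Poisson point process in $\R^d$ of intensity $1/\kappa_d$. Its points are called nuclei, and a ball of radius $r$ contains $r^d$ of them on average. By Slivnyak's theorem, the typical cell is distributed as
\[
V_d=\{x\in\R^d:\ \|x\|\le\|x-y\|\ \text{ for all } y\in\cP\}.
\]
For a general intensity $\lambda$, all lengths are multiplied by $(\lambda\kappa_d)^{-1/d}$. We say that an event holds \emph{with high probability} if its probability tends to $1$ as $d\to\infty$.

\begin{theo}[Limit of the width]\label{theo:limit}
\leavevmode
\begin{enumerate}
\item[$(i)$] As $d\to\infty$, $w(V_d)\to\frac32$ in probability.
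\item[$(ii)$] For every $\eps>0$, with high probability, each thinnest direction $u$ of $V_d$ satisfies, after a possible change of sign,
\[
|p(V_d,u)-\tfrac12|\le\eps\qquad\text{and}\qquad|p(V_d,-u)-1|\le\eps .
\]
\end{enumerate}
\end{theo}

Part $(i)$ closes the gap in the following result, which we quote for comparison and do not use.

\begin{theora}[M. Irlbeck, Z. Kabluchko and T. M\"uller, \cite{IKM}]
The inradius, outradius, diameter and mean width of $V_d$ converge in probability to $\frac12$, $1$, $2$ and $2$ respectively. For every $\eps>0$, with high probability,
\[
\frac{2\sqrt5}{2+\sqrt5}-\eps\le w(V_d)\le\frac32+\eps .
\]
\end{theora}

Our third theorem determines the width up to an error $o(1/d)$. Let $y_1$ be the point of $\cP$ closest to $o$. Note that $\|y_1\|^d$ is a standard exponential variable.

\begin{theo}[Thinnest direction and fluctuations]\label{theo:fluct}
\leavevmode
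\begin{enumerate}
\item[$(i)$] With high probability, the only thinnest directions of $V_d$ are $\pm y_1/\|y_1\|$.
\item[$(ii)$] As $d\to\infty$, $d\,\big(w(V_d)-\frac12\|y_1\|-(d/e)^{1/d}\big)\to0$ in probability.
\item[$(iii)$] For every $x\in\R$,
\[
\P\Big(w(V_d)>\frac32+\frac{\log d-1+x}{d}\Big)\underset{d\to\infty}{\longrightarrow}\exp(-e^{2x}).
\]
\end{enumerate}
\end{theo}

Section \ref{sec:tools} contains the reduction to admissible sets. Theorems \ref{theo:det}, \ref{theo:limit} and \ref{theo:fluct} are proved in Sections \ref{sec:det}, \ref{sec:limit} and \ref{sec:fluct} respectively. In Section \ref{sec:further} we find the largest diameter of a face of fixed codimension, and we state two open questions.

\section{Strategy and key tools}\label{sec:tools}

The Voronoi flower of a convex body $K$ containing $o$ is the union of the balls with diameter $[o,x]$, $x\in K$. Its radial function is $p(K,\cdot)$, so $w(K)$ is the length of the shortest chord of the flower through $o$. A point $x$ belongs to $V_d$ exactly when the open ball of centre $x$ and radius $\|x\|$ contains no nucleus. In terms of the inversion $y^*=2y/\|y\|^2$, this reads
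\begin{equation}\label{eq:inversion}
V_d=\{x:\ \langle x,y^*\rangle\le1\ \text{ for all } y\in\cP\}.
\end{equation}
The inverted boundary of the doubled flower consists of the points $u/p(V_d,u)$, and it bounds the convex hull of the inverted nuclei. We will approximate two opposite boundary points of this hull using only a few nuclei. We first check that any few nuclei form an almost admissible set.

For $0<\eps\le\frac13$ and an integer $k\ge1$, let $\cG(\eps,k)$ be the event that
\begin{enumerate}
\item[(a)] $V_d\subset(1+\eps)B$, and
\item[(b)] $\Delta(T)\ge1-\eps$ for every non-empty $T\subset\cP\cap3B$ with at most $k$ points.
\end{enumerate}
On this event all nuclei have norm at least $1-\eps$. Hence $\frac{1-\eps}{2}\le p(V_d,u)\le1+\eps$ for all $u\in\Sp$. Moreover, the bisectors of the nuclei outside $3B$ do not meet $V_d$.

\begin{lem}\label{lem:good}
For fixed $\eps$ and $k$, the event $\cG(\eps,k)$ holds with high probability.
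\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:good}]
If (a) fails, then $V_d$ contains a point of norm $1+\eps$, which is the centre of an empty open ball of radius $1+\eps$. The sphere $(1+\eps)\Sp$ has an $\frac\eps2$-net with at most $(1+8/\eps)^d$ points. One of them is then the centre of an empty open ball of radius $1+\frac\eps2$. This has probability at most $(1+8/\eps)^d\exp(-(1+\frac\eps2)^d)$, which tends to $0$.

For (b), let $1\le j\le k<d$. By Mecke's formula \cite[Corollary 3.2.3]{SW}, the mean number of $j$-tuples violating (b) is at most
\begin{equation}\label{eq:first}
(1-\eps)^{d-k}\,\kappa_d^{-j}\int_{(3B)^j}\Delta(\{z_1,\dots,z_j\})^{k-d}\,\dd z_1\cdots\dd z_j .
\end{equation}
The volume $\Delta$ is the product of the distances from each $z_i$ to the span of the preceding vectors. For a linear subspace $E$ of dimension $i\le k-1$,
\[
\frac1{\kappa_d}\int_{3B}\dist(z,E)^{k-d}\,\dd z
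\le3^i\kappa_i\,\frac{(d-i)\kappa_{d-i}}{\kappa_d}\int_0^3r^{k-i-1}\,\dd r=O(d^{1+i/2}).
\]
So \eqref{eq:first} is at most $(1-\eps)^{d-k}$ times a polynomial in $d$, and it tends to $0$.
\end{proof}

The next statement is an application of Maurey's empirical method \cite{Pisier}.

\begin{prop}\label{prop:reduction}
On the event $\cG(\eps,2k)$, for every $u\in\Sp$ there is an admissible set $S$ such that, for both signs,
\[
p(K_S,\pm u)\le\Big(\frac1{1-\eps}+\frac3{\sqrt k}\Big)\,p(V_d,\pm u).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
By \eqref{eq:inversion}, the polar body of $V_d$ is the convex hull of the points $y^*$, $y\in\cP\cap3B$, and these have norm at most $3$. The point $z=u/p(V_d,u)$ lies in the polar body, so it is the mean of a probability distribution on these points. The average of $k$ independent samples from this distribution has mean square distance at most $9/k$ from $z$. Hence some average $\bar z$ of $k$ inverted nuclei, with repetitions allowed, satisfies $\|z-\bar z\|\le3/\sqrt k$.

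Do the same for $-u$, and let $T$ be the set of the at most $2k$ nuclei used. By (b), the set $S=(1-\eps)^{-1}T$ is admissible. Every $x\in K_S$ satisfies $\|x\|\le1$ and $\langle x,y^*\rangle\le(1-\eps)^{-1}$ for all $y\in T$. Therefore
\[
\langle x,z\rangle\le\langle x,\bar z\rangle+\|z-\bar z\|\le\frac1{1-\eps}+\frac3{\sqrt k},
\]
and likewise for $-u$.
\end{proof}

Finally, we record an identity, valid for all real $t$ and $t'$, which links the two parts of Theorem \ref{theo:det}:
\begin{equation}\label{eq:identity}
\tfrac32\big(t+t'-\tfrac32\big)=\big(t^2+t'^2-\tfrac54\big)+\big(t-\tfrac12\big)(1-t)+\big(t'-\tfrac12\big)(1-t').
\end{equation}

\section{Answer to Question 2: proof of the deterministic inequality}\label{sec:det}

In this section $S$ is admissible, $K=K_S$ and $p=p(K,\cdot)$. The vectors of $S$ are linearly independent and have norm at least $1$. In particular $\frac12B\subset K\subset B$.

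Let $m\in\{1,2\}$, and let $u$ minimise $\Psi(u)=p(u)^m+p(-u)^m$ over $\Sp$. Put $t=p(u)$ and $t'=p(-u)$, and choose the sign of $u$ so that $t\le t'$. We will show that
\begin{equation}\label{eq:goal}
t^2+t'^2\ge\tfrac54 .
\end{equation}
For $m=1$ this gives Theorem \ref{theo:det} $(i)$, by \eqref{eq:identity} and because $t,t'\in[\frac12,1]$. For $m=2$ it gives $(ii)$. We run the argument first for $m=1$, so that $(i)$ is available when $m=2$. Inequality \eqref{eq:goal} is clear if $t'=1$, so we assume from now on that $t'<1$.

\subsection{Contact points in an optimal direction}

The first lemma shows that the relevant geometry takes place in a plane, however large $S$ is.

\begin{lem}\label{lem:contact}
Let $s=\sqrt{1-t'^2}$. There are a unit vector $v$ orthogonal to $u$ and a number $s^+>0$ such that the points
\[
x^+=tu-s^+v\qquad\text{and}\qquad x^-=-t'u-sv
\]
belong to $K$. Moreover, there are sets $S^+,S^-\subset S$ and positive numbers $\mu_y$, $\nu_y$ and $\tau'$ such that $\|y-x^\pm\|=\|x^\pm\|$ for all $y\in S^\pm$, and
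\begin{equation}\label{eq:multipliers}
u=\sum_{y\in S^+}\mu_y\,y,\qquad -u=\sum_{y\in S^-}\nu_y\,y+\tau'x^- .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:contact}]
Let $F^\pm$ be the set of points of $K$ maximising $\langle\cdot,\pm u\rangle$. The one-sided derivative of $p$ at $\pm u$ in a direction $z$ is $p(F^\pm,z)$, see \cite[Theorem 1.7.2]{Schneider}. Since $u$ minimises $\Psi$,
\[
t^{m-1}p(F^+,z)+t'^{\,m-1}p(F^-,-z)\ge0\qquad\text{for all } z\in u^\perp .
\]
So the projection onto $u^\perp$ of the compact convex set $t^{m-1}F^+-t'^{\,m-1}F^-$ contains $o$. Choose $x^\pm\in F^\pm$ with
\begin{equation}\label{eq:parallel}
t^{m-1}x^+-t'^{\,m-1}x^-\in\R u .
\end{equation}
The body $K$ is defined by the convex constraints $\|x\|^2\le1$ and $\langle x,y\rangle\le\frac12\|y\|^2$, $y\in S$, all of which are strict at $o$. Its normal cone at a point is therefore generated by the gradients of the constraints active there. Thus
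\begin{equation}\label{eq:kkt}
u=\sum_{y\in S^+}\mu_y\,y+\tau x^+,\qquad -u=\sum_{y\in S^-}\nu_y\,y+\tau'x^- ,
\end{equation}
where $\mu_y,\nu_y>0$, the constraints of $S^\pm$ are active at $x^\pm$, and $\tau,\tau'\ge0$. Here $\tau>0$ implies $\|x^+\|=1$, and $\tau'>0$ implies $\|x^-\|=1$.

We claim that $\tau=0$. Suppose not, and write $t=\cos\alpha$ and $t'=\cos\alpha'$ with $0<\alpha'\le\alpha\le\frac\pi3$. Then $x^+$ is a unit vector at angle $\alpha$ from $u$. Rotate $u$ away from $x^+$ by a small angle $\phi>0$, in the plane of these two vectors, and call the result $u_\phi$. It is a positive multiple of $u-\eta x^+$ for some $\eta\in(0,\tau)$. By \eqref{eq:kkt} it is still an outer normal at $x^+$, so $p(u_\phi)=\cos(\alpha+\phi)$. On the other side, the inclusion $K\subset\{x\in B:\langle x,-u\rangle\le\cos\alpha'\}$ gives $p(-u_\phi)\le\cos(\alpha'-\phi)$ for $\phi<\alpha'$. Hence
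\[
\Psi(u_\phi)\le
\begin{cases}
2\cos\big(\frac{\alpha+\alpha'}2\big)\cos\big(\frac{\alpha-\alpha'}2+\phi\big)&\text{if } m=1,\\[2pt]
1+\cos(\alpha+\alpha')\cos(\alpha-\alpha'+2\phi)&\text{if } m=2,
\end{cases}
\]
with equality at $\phi=0$. When $m=2$, part $(i)$ gives $2\cos\frac{\alpha+\alpha'}2\ge t+t'\ge\frac32>\sqrt2$, so that $\cos(\alpha+\alpha')>0$. In both cases the bound is strictly decreasing for small $\phi\ge0$. This contradicts the minimality of $u$ and proves the claim.

In particular $S^+$ is not empty. If $\tau'$ were also $0$, adding the two relations in \eqref{eq:kkt} would contradict the linear independence of $S$. So $\tau'>0$ and $\|x^-\|=1$, which gives the form of $x^-$. The form of $x^+$ follows from \eqref{eq:parallel}.
\end{proof}

\subsection{A comparison of two parallelotopes}

We now modify the vectors of $S^+\cup S^-$, only inside the plane of $u$ and $v$, so that they become unit vectors. By admissibility, this cannot increase the volume that they span.

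\begin{lem}\label{lem:hadamard}
The number $q=\sum_{y\in S^+}\mu_y$ satisfies
\[
q\ge\frac1{2t}\qquad\text{and}\qquad1-2qt+q^2\le(1-s)^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:hadamard}]
For $y\in S^+$ we have $\|y\|^2=2\langle y,x^+\rangle$. By \eqref{eq:multipliers} and the Cauchy-Schwarz inequality,
\[
1=\|u\|^2\le q\sum_{y\in S^+}\mu_y\|y\|^2=2q\langle u,x^+\rangle=2qt .
\]
This is the first inequality.

Let $T=S^+\cup S^-$, let $E$ be the span of $T$, and let $\Pi$ be the plane spanned by $u$ and $v$. The vector
\[
b=\sum_{y\in S^-}\nu_y\,y=-u-\tau'x^-
\]
lies in $\Pi$ and satisfies $\langle b,v\rangle=\tau's>0$. So $u$ and $b$ form a basis of $\Pi$, and $\Pi\subset E$. Write $\bar y$ for the orthogonal projection of $y$ onto $\Pi$. Since $x^\pm\in\Pi$, Pythagoras' theorem gives
\begin{equation}\label{eq:cy}
1-\|y-\bar y\|^2=\|\bar y-x^\pm\|^2+1-\|x^\pm\|^2\ge0\qquad\text{for } y\in S^\pm .
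\end{equation}
For $y\in T$, put $c_y=(1-\|y-\bar y\|^2)^{1/2}\in[0,1]$. Define a linear map $M:E\to E$ on the basis $T$ by
\[
My=\begin{cases}
y-\bar y+c_y\,u&\text{if } y\in S^+,\\
y-\bar y+c_y\,v&\text{if } y\in S^-\setminus S^+.
\end{cases}
\]

\smallskip\noindent
-- \emph{The determinant of $M$.}
Each $My$ is a unit vector, so Hadamard's inequality gives $|\det M|\,\Delta(T)\le1$. As $\Delta(T)\ge1$, we get $|\det M|\le1$.

The map $M-\mathrm{Id}$ takes its values in $\Pi$. Hence $M$ preserves $\Pi$, and $\det M$ is the determinant of its restriction to $\Pi$. Set
\[
a=\sum_{y\in S^+}\mu_yc_y\qquad\text{and}\qquad a'=\sum_{y\in S^-\setminus S^+}\nu_yc_y .
\]
Since $u$ and $b$ lie in $\Pi$, we have $Mu=au$ and $Mb\in a'v+\R u$. It follows that $\det M=aa'/\langle b,v\rangle$, and so
\begin{equation}\label{eq:det}
aa'\le\langle b,v\rangle .
\end{equation}

\smallskip\noindent
-- \emph{Lower bound for $a'$.}
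For $y\in S^-$, \eqref{eq:cy} gives $\langle y,v\rangle+s=\langle\bar y-x^-,v\rangle\le c_y$. Since $c_y\le1$, it follows that $\langle y,v\rangle\le(1-s)c_y$.

A vector $y\in S^+\cap S^-$ has positive scalar product with both $x^+$ and $x^-$. As $t'x^++tx^-=-(t's^++ts)v$, it satisfies $\langle y,v\rangle<0$. Summing over $S^-$ with the weights $\nu_y$, we obtain $0<\langle b,v\rangle\le(1-s)a'$. Together with \eqref{eq:det}, this gives
\begin{equation}\label{eq:aupper}
a\le1-s .
\end{equation}

\smallskip\noindent
-- \emph{Lower bound for $a$.}
For $y\in S^+$, \eqref{eq:cy} says that $c_y$ is the norm of the vector $\big(\bar y-x^+,\sqrt{1-\|x^+\|^2}\big)$ of $\Pi\times\R$. The triangle inequality and \eqref{eq:multipliers} give
\[
a^2\ge\|u-qx^+\|^2+q^2(1-\|x^+\|^2)=1-2qt+q^2 .
\]
With \eqref{eq:aupper}, this is the second inequality.
\end{proof}

\subsection{Proof of Theorem \ref{theo:det}}

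By Lemma \ref{lem:hadamard},
\begin{equation}\label{eq:key}
(1-s)^2\ge1-t^2+(q-t)^2 .
\end{equation}

Suppose first that $t^2\le\frac12$. Then $q\ge\frac1{2t}\ge t$. The right-hand side of \eqref{eq:key} is therefore at least its value at $q=\frac1{2t}$, which is $\frac1{4t^2}$. So $s\le(t-\frac12)/t$. Since $0\le t-\frac12\le t^2-\frac14$, we get
\[
s^2\le\big(t-\tfrac12\big)\,\frac{t-\frac12}{t^2}\le t-\tfrac12\le t^2-\tfrac14 .
\]
As $t'^2=1-s^2$, this is \eqref{eq:goal}.

Suppose now that $t^2>\frac12$, and put $\sigma=\sqrt{1-t^2}$. Then $s\le\sigma<2^{-1/2}$, and \eqref{eq:key} gives $s+\sigma\le1$. Hence $s^2+\sigma^2\le\sigma(s+\sigma)<\frac34$, and \eqref{eq:goal} holds again.

This proves $(i)$ and $(ii)$. For $S=\{u\}$ we have $p(K_S,u)=\frac12$ and $p(K_S,-u)=1$, so both are sharp. \qed

\section{Answer to Question 1: proof of Theorem \ref{theo:limit}}\label{sec:limit}

Fix $\eta\in(0,\frac1{100})$. Apply Lemma \ref{lem:good} and Proposition \ref{prop:reduction} with $\eps$ small and $k$ large, and then Theorem \ref{theo:det} $(ii)$. We find that with high probability, simultaneously for all $u\in\Sp$, the numbers $t=p(V_d,u)$ and $t'=p(V_d,-u)$ satisfy
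\[
\tfrac12-\eta\le t,t'\le1+\eta\qquad\text{and}\qquad t^2+t'^2\ge\tfrac54-\eta .
\]
Each of the three terms on the right-hand side of \eqref{eq:identity} is then at least $-\eta$. Hence $w(V_d)\ge\frac32-2\eta$.

In the direction of $y_1$ we have $t\le\frac12\|y_1\|$, and $\|y_1\|\to1$ in probability. So $w(V_d)\le\frac32+2\eta$ with high probability. This proves $(i)$.

On the same events, let $u$ be a thinnest direction. The left-hand side of \eqref{eq:identity} is at most $3\eta$, so each of the two products on the right is at most $5\eta$. Each of $t$ and $t'$ is therefore within $20\eta$ of $\frac12$ or of $1$. Their sum is within $2\eta$ of $\frac32$, so one of them is close to $\frac12$ and the other to $1$. Since $\eta$ is arbitrarily small, $(ii)$ follows. \qed

\section{Answer to Question 3: the role of the nearest neighbour}\label{sec:fluct}

For a nucleus $y$, write $n_y=y/\|y\|$ and
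\[
w_y=\tfrac12\|y\|+p(V_d,-n_y).
\]
This is the width of a slab which contains $V_d$ and rests on the bisector of $y$, so $w_y\ge w(V_d)$. We first show that every thinnest slab is of this form. We then show that the term $p(V_d,-n_y)$ varies too little to affect which nucleus is best.

\subsection{Thinnest slabs rest on facets}

\begin{prop}\label{prop:facet}
For every $\eps>0$, with high probability, each thinnest direction of $V_d$ equals $\pm n_y$ for some nucleus $y$ such that $\|y\|\le1+2\eps$ and $w_y=w(V_d)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:facet}]
We may assume that $\eps$ is smaller than a suitable absolute constant. We work on the intersection of $\cG(\eps,2)$ with the event of Theorem \ref{theo:limit} $(ii)$, and we write $p=p(V_d,\cdot)$. Let $u$ be a thinnest direction with $p(u)\le\frac12+\eps$ and $p(-u)\ge1-\eps$.

The half-line $\R_+u$ leaves $V_d$ at a point $ru$ with $r\le p(u)$. This point lies on the bisector of some nucleus $y$. If $\phi$ is the angle between $u$ and $n_y$, then
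\[
1-\eps\le\|y\|=2r\cos\phi\le(1+2\eps)\cos\phi .
\]
Thus $\|y\|\le1+2\eps$ and $\phi=O(\sqrt\eps)$, with an absolute implied constant.

Let $x=\frac12y+z$, where $z$ is orthogonal to $y$ and $\|z\|\le\frac14$. Then $\|x\|\le0.6$. Any other nucleus $y'\in3B$ is at distance $\Delta(\{y,y'\})/\|y\|\ge0.9$ from the line $\R y$, so $\|y'-x\|\ge0.65$. The nuclei outside $3B$ are at distance more than $2$ from $x$. Hence $x\in V_d$, and a suitable choice of $z$ gives
\begin{equation}\label{eq:front}
p(u)\ge\tfrac12\|y\|\cos\phi+\tfrac14\sin\phi .
\end{equation}

Since $V_d\subset(1+\eps)B$, the function $p$ is $(1+\eps)$-Lipschitz, and so $p(-n_y)\ge1-O(\sqrt\eps)$. Take a point of $V_d$ attaining $p(-n_y)$. Its component orthogonal to $y$ has norm at most $\big((1+\eps)^2-p(-n_y)^2\big)^{1/2}\le\frac18$. Therefore
\begin{equation}\label{eq:back}
p(-u)\ge p(-n_y)\cos\phi-\tfrac18\sin\phi .
\end{equation}

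Adding \eqref{eq:front} and \eqref{eq:back} gives
\[
w_y\ge w(V_d)\ge w_y\cos\phi+\tfrac18\sin\phi .
\]
If $\phi>0$, this implies $w_y\tan\frac\phi2\ge\frac18$. That is impossible for small $\eps$, because $w_y\le2$ and $\phi=O(\sqrt\eps)$. So $\phi=0$ and $w_y=w(V_d)$.
\end{proof}

\subsection{The support point in a fixed direction}

Fix $u\in\Sp$. Let $\zeta_1,\dots,\zeta_d$ be the projections onto $u^\perp$ of independent uniform points of $\Sp$. Let $\theta$ be an independent uniform point of the simplex $\{\theta\in\R_+^d:\sum_i\theta_i=1\}$. We denote their joint law by $\P_0$ and put
\[
Z=\sum_{i=1}^d\theta_i\zeta_i,\qquad X_i=(1,\sqrt d\,\zeta_i)\in\R\times u^\perp,\qquad D=|\det(X_1,\dots,X_d)| .
\]
Up to a factor depending only on $d$, $D$ is the $(d-1)$-volume of $\conv(\zeta_1,\dots,\zeta_d)$. Let $\P_1$ be the probability measure with density $D^2/\E_0D^2$ with respect to $\P_0$.

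The next computation follows the method of \cite[Proposition 3.2]{CDE}. For the unconditioned cell it gives an exact formula in every dimension.

\begin{prop}\label{prop:support}
The variable $p(V_d,u)$ has the law of $\Gamma_d^{1/d}\sqrt{1-\|Z\|^2}$, where $Z$ is distributed according to $\P_1$ and $\Gamma_d$ is an independent sum of $d$ independent standard exponential variables.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:support}]
Almost surely, $p(V_d,u)$ is attained at a unique vertex $x$, which lies on exactly $d$ bisectors. Nuclei $z_1,\dots,z_d$ define this vertex if and only if two conditions hold. The open ball circumscribed to $o,z_1,\dots,z_d$, whose centre is $x$, must be empty, and $u$ must lie in the cone generated by $z_1,\dots,z_d$. By Mecke's formula, these nuclei, listed in random order, have a density proportional to $\exp(-\|x\|^d)$ on the set where the second condition holds.

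Write $x=-r\xi_0$ and $z_i=r(\xi_i-\xi_0)$, with $r>0$ and $\xi_0,\dots,\xi_d\in\Sp$. The spherical Blaschke-Petkantschin formula \cite[Theorem 7.3.1]{SW}, after translations are factored out, states that
\[
\dd z_1\cdots\dd z_d=r^{d^2-1}\,|\det(\xi_1-\xi_0,\dots,\xi_d-\xi_0)|\,\dd r\,\dd\xi_0\cdots\dd\xi_d ,
\]
where $\dd\xi_i$ is the surface measure. The cone condition does not involve $r$. So $r$ is independent of $(\xi_0,\dots,\xi_d)$, and $r^d$ has the law of $\Gamma_d$.

Now write $\xi_i=\zeta_i+t_iu$, with $\zeta_i\in u^\perp$ and $t_i=\pm\sqrt{1-\|\zeta_i\|^2}$. The cone condition means that $\zeta_0=\sum_{i\ge1}\theta_i\zeta_i$ for some $\theta$ in the simplex, and that $\sum_{i\ge1}\theta_it_i>t_0$. By strict concavity of $\zeta\mapsto\sqrt{1-\|\zeta\|^2}$, we have $|\sum_{i\ge1}\theta_it_i|<|t_0|$ outside a null set. The last requirement is thus equivalent to $t_0<0$. In that case
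\[
p(V_d,u)=r|t_0|=r\sqrt{1-\|\zeta_0\|^2},
\]
and $|\det(\xi_1-\xi_0,\dots,\xi_d-\xi_0)|$ is a constant multiple of $D\,\big(|t_0|+\sum_{i\ge1}\theta_it_i\big)$.

Averaging over the signs of $t_1,\dots,t_d$ leaves $D\,|t_0|$. Finally $|t_0|\,\dd\xi_0=\dd\zeta_0$, which is a constant multiple of $D\,\dd\theta$. So $(\zeta_1,\dots,\zeta_d,\theta)$ has law $\P_1$, and $\zeta_0=Z$.
\end{proof}

Put $h_d=(d/e)^{1/d}$ and $L=d\log\big(p(V_d,u)/h_d\big)$.

\begin{lem}\label{lem:tail}
\leavevmode
\begin{enumerate}
\item[$(i)$] As $d\to\infty$, $L\to0$ in probability.
\item[$(ii)$] For every $\delta>0$ there are $c_\delta,C_\delta>0$ such that, for all large $d$ and all $z\in[\delta,d]$,
\[
\P(L<-z)\le C_\delta\,d^4\exp(-c_\delta\sqrt{zd}\,).
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Below, $c$ and $C$ are positive absolute constants which may change from line to line. We use two standard inequalities, see \cite[Chapters 3 and 5]{Ledoux}. Let $f\ge0$ be $1$-Lipschitz for the Euclidean metric. The probability that $|f-(\E f^2)^{1/2}|>r$ is at most $Ce^{-cdr^2}$ if $f$ is a function of independent uniform points of $\Sp$. It is at most $Ce^{-cr}$ if $f$ is a function of independent standard exponential variables. We also use Chernoff's bound: for fixed $\beta<1$, $\P(\Gamma_d<\beta d)$ decays exponentially in $d$.

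\smallskip\noindent
-- \emph{Concentration under $\P_0$.}
Represent $\theta$ as $\cE/\sum_i\cE_i$, where $\cE=(\cE_1,\dots,\cE_d)$ has independent standard exponential coordinates. Then $N=\sqrt{d/2}\,\|Z\|$ equals $N_1N_2/N_3$, where
\[
N_1=\frac{\|Z\|}{\|\theta\|},\qquad N_2=\frac{\|\cE\|}{\sqrt{2d}},\qquad N_3=\frac1d\sum_{i=1}^d\cE_i .
\]
Given $\theta$, the variable $N_1$ is a $1$-Lipschitz function of the points on the sphere, with mean square $1-\frac1d$. The variables $N_2$ and $N_3$ are $d^{-1/2}$-Lipschitz functions of $\cE$, with mean squares $1$ and $1+\frac1d$. Hence $\P_0(|N_i-1|>r)\le Ce^{-cr\sqrt d}$ for $i=1,2,3$ and all $r>0$.

Outside an event of probability at most $Ce^{-cd}$, we also have $N_1\le2$ and $N_3\ge\frac12$. In that case $|N-1|\le4\sum_i|N_i-1|$. Since $|N-1|\le\sqrt d$ always holds, we conclude that
\begin{equation}\label{eq:conc0}
\P_0(|N-1|>r)\le Ce^{-cr\sqrt d}\qquad\text{for all } r>0 .
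\end{equation}

\smallskip\noindent
-- \emph{Change of measure.}
Under $\P_0$, the matrix of second moments of $X_1$ is the identity. So if $Q$ is an orthogonal projection of rank $j$, then $\E_0\|QX_1\|^2=j$. As a function on $\Sp$, $\|QX_1\|^2$ has a gradient of norm at most $2\sqrt d\,\|QX_1\|$. The Poincar\'e inequality on the sphere, whose constant is $\frac1{d-1}$, bounds its variance by $\frac{4d}{d-1}j\le8j$.

Write $D$ as the product of the distances from each $X_i$ to the span of the preceding ones, and condition successively. This gives
\[
\E_0D^2=d!\qquad\text{and}\qquad\E_0D^4\le\prod_{j=1}^d(j^2+8j)\le(d!)^2(ed)^8 .
\]
By the Cauchy-Schwarz inequality and \eqref{eq:conc0},
\begin{equation}\label{eq:conc1}
\P_1(|N-1|>r)\le Cd^4e^{-cr\sqrt d}\qquad\text{for all } r>0 .
\end{equation}

\smallskip\noindent
-- \emph{Conclusion.}
By Proposition \ref{prop:support}, we may take
\[
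L=\log(\Gamma_d/d)+1+\frac d2\log\Big(1-\frac{2N^2}d\Big),
\]
with $N$ distributed according to $\P_1$. Both $\Gamma_d/d$ and $N$ tend to $1$ in probability, which proves $(i)$.

Let $z\in[\delta,d]$. The event $\log(\Gamma_d/d)<-\delta/2$ has probability exponentially small in $d$, and $d\ge\sqrt{zd}$. Outside this event, $L<-z$ implies
\[
2N^2>d\big(1-e^{-(2+z)/d}\big)\ge2+\frac z2 .
\]
The last inequality holds for large $d$ at $z=\delta$ and at $z=d$, hence in between by concavity. So $N-1>\sqrt{1+z/4}-1$. For $z\ge\delta$, this is at least $\sqrt z$ times a positive constant depending on $\delta$. Now $(ii)$ follows from \eqref{eq:conc1}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:fluct}}

For a nucleus $y$, put
\[
\ell_y=d\log\|y\|\qquad\text{and}\qquad L_y=d\log\big(p(V_d,-n_y)/h_d\big).
\]
The numbers $\ell_y$ form a Poisson point process on $\R$ of intensity $e^x\,\dd x$. The law of its two smallest points $\ell_1<\ell_2$ does not depend on $d$. We have
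\begin{equation}\label{eq:Xi}
\Xi_y:=d\big(w_y-\tfrac12-h_d\big)=\tfrac d2\big(e^{\ell_y/d}-1\big)+dh_d\big(e^{L_y/d}-1\big)\ge\tfrac12\ell_y+h_dL_y .
\end{equation}

Adding a nucleus $y$ does not change the support function of the cell in the direction $-n_y$. Indeed, a support point $x$ in that direction satisfies $\langle x,y\rangle\le0$, so it stays in the cell. Mecke's formula and isotropy therefore give, for every Borel set $A\subset\R^2$,
\begin{equation}\label{eq:mecke}
\E\,\#\{y\in\cP:(\ell_y,L_y)\in A\}=\int_\R\P\big((x,L)\in A\big)\,e^x\,\dd x .
\end{equation}

\smallskip\noindent
-- \emph{The nearest neighbour.}
By \eqref{eq:mecke}, for all $\delta>0$ and $x\in\R$,
\[
\P(|L_{y_1}|>\delta)\le\P(\ell_1>x)+e^x\,\P(|L|>\delta).
\]
Letting $d\to\infty$ and then $x\to\infty$, we see from Lemma \ref{lem:tail} $(i)$ that $L_{y_1}\to0$ in probability. Hence
\begin{equation}\label{eq:nearest}
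\Xi_{y_1}-\tfrac12\ell_1\longrightarrow0\qquad\text{in probability.}
\end{equation}

\smallskip\noindent
-- \emph{The other nuclei.}
Fix $\delta\in(0,\frac14)$, and choose $\eps\in(0,\frac12)$ with $\sqrt{2\eps}\le\frac12c_\delta\sqrt\delta$. Write $x_+=\max(x,0)$. For $x\le2\eps d$ we then have $x_+\le\frac12c_\delta\sqrt{\delta(1+x_+)d}$. Consider the nuclei with $\ell_y\le2\eps d$ and $L_y<-\delta(1+(\ell_y)_+)$. By \eqref{eq:mecke} and Lemma \ref{lem:tail} $(ii)$, their mean number is at most
\[
C_\delta d^4\int_{-\infty}^{2\eps d}e^{x-c_\delta\sqrt{\delta(1+x_+)d}}\,\dd x
\le C_\delta d^4(1+2\eps d)\,e^{-\frac12c_\delta\sqrt{\delta d}},
\]
which tends to $0$. Note that $h_d\le2$ and that $x\mapsto\frac x2-2\delta(1+x_+)$ is increasing. So by \eqref{eq:Xi}, with high probability, every nucleus $y\ne y_1$ with $\|y\|\le1+2\eps$ satisfies
\begin{equation}\label{eq:others}
\Xi_y\ge\tfrac12\ell_2-2\delta\big(1+(\ell_2)_+\big).
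\end{equation}

\smallskip\noindent
-- \emph{Conclusion.}
Suppose that $V_d$ has a thinnest direction other than $\pm n_{y_1}$. On the event of Proposition \ref{prop:facet}, there is then a nucleus $y\ne y_1$ with $\|y\|\le1+2\eps$ and $\Xi_y\le\Xi_{y_1}$. By \eqref{eq:nearest} and \eqref{eq:others}, the upper limit of the probability that this happens is at most
\[
\P\Big(\tfrac12\ell_2-2\delta\big(1+(\ell_2)_+\big)\le\tfrac12\ell_1+\delta\Big).
\]
This tends to $0$ with $\delta$, which proves $(i)$.

The point $\frac12y_1$ always belongs to $V_d$, so $(i)$ shows that $w(V_d)=w_{y_1}$ with high probability. Part $(ii)$ now follows from $L_{y_1}\to0$. Finally $d(h_d-1)=\log d-1+o(1)$. By \eqref{eq:nearest}, the variable $d(w(V_d)-\frac32)-\log d+1$ therefore converges in distribution to $\frac12\ell_1$. Since $\P(\frac12\ell_1>x)=\exp(-e^{2x})$, this is $(iii)$. \qed

\section{Further results and questions}\label{sec:further}

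\subsection{The largest faces}

It is shown in \cite{IKM} that all faces of $V_d$ whose codimension tends to infinity have vanishing diameter, and that the same holds for almost all faces of a fixed codimension. The determinant condition also gives the size of the largest exceptional faces. For $k\ge1$, let
\[
r_k=\Big(\frac k{k+1}\Big)^{1/2}(k+1)^{-1/(2k)} .
\]

\begin{prop}\label{prop:faces}
For fixed $k\ge1$, the largest diameter of a $(d-k)$-dimensional face of $V_d$ converges in probability to $2\sqrt{1-r_k^2}$. For facets, the limit is $\sqrt3$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:faces}]
Let $T$ consist of $k$ linearly independent vectors. Their bisectors meet in an affine subspace whose distance from $o$ is the circumradius $r$ of the simplex $\conv(T\cup\{o\})$. Among simplices with a given circumradius, the regular one has the largest volume, and this gives $\Delta(T)\le(r/r_k)^k$. On $\cG(\eps,k)$, every $(d-k)$-face thus has diameter at most $2\big((1+\eps)^2-(1-\eps)^2r_k^2\big)^{1/2}$. The upper bound follows.

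For the lower bound, fix a small $\eps>0$. Take a regular $k$-simplex with one vertex at $o$ and circumradius $(1+\eps)r_k$, and let $G$ be the Gram matrix of its other vertices. For $1\le j\le k$, the principal minors of order $j$ of $G$ all equal
\[
g_j=(1+\eps)^{2j}(j+1)(k+1)^{-j/k}\ge(1+\eps)^2 .
\]
Let $N$ count the ordered $k$-tuples of nuclei whose Gram matrix is entrywise within $\eta$ of $G$.

By Wishart's formula, the image of $\kappa_d^{-j}\dd z_1\cdots\dd z_j$ under the Gram map has density $H\mapsto c_{d,j}(\det H)^{(d-j-1)/2}$ on positive definite matrices. Here $c_{d,j}=\prod_{i=0}^{j-1}\frac{(d-i)\kappa_{d-i}}{2\kappa_d}=e^{o(d)}$. Hence $\E N=g_k^{d/2}e^{O(\eta d)+o(d)}$. By rotation invariance, once $j$ points of such a tuple are fixed, the mean number of ways to complete it is at most $(g_k/g_j)^{d/2}e^{O(\eta d)+o(d)}$. Mecke's formula then yields
\[
\frac{\Var N}{(\E N)^2}\le e^{O(\eta d)+o(d)}\sum_{j=1}^kg_j^{-d/2},
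\]
which tends to $0$ if $\eta$ is small enough. So $N\ge\frac12\E N$ with high probability.

For each counted tuple, choose measurably two points of norm $1-\eps$ in the intersection of its bisectors, symmetric about the circumcentre. By Mecke's formula, the mean number of tuples for which one of these points lies outside $V_d$ is at most $2(1-\eps)^d\,\E N$. With high probability, some tuple therefore has both points in $V_d$. By general position they lie in a common $(d-k)$-face. Their distance is $2\big((1-\eps)^2-(1+\eps)^2r_k^2\big)^{1/2}+O(\eta)$, and we conclude by letting $\eta$ and $\eps$ tend to $0$.
\end{proof}

\subsection{Projections of higher rank}

The width is the length of the shortest projection of $V_d$ onto a line. For fixed $k\ge2$, what is the smallest volume of a projection onto a $k$-dimensional subspace? The sampling argument of Proposition \ref{prop:reduction} applies to any finite set of directions. What is missing is an analogue of Theorem \ref{theo:det}.

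\subsection{Other Poisson polyhedra}

The typical cell is, up to scaling, the zero cell of an isotropic Poisson hyperplane process with distance exponent $d$, see \cite{HHRT}. One can ask Questions 1 and 3 for the exponent $\gamma d$, with $\gamma>0$ fixed. We do not know for which values of $\gamma$ the thinnest slab still rests on the hyperplane nearest to the origin.

\end{document}
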